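\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Pro}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}[Theo]{Example}

\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diviso}{div}

\title[Twisted $k$-differentials in arbitrary characteristic]{Dimension theory of twisted $k$-differentials in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dimension formula of Farkas--Pandharipande and Schmitt for the space $\tH_g^k(\mu)$ of twisted $k$-differentials holds over every algebraically closed field, for all $k\geq 1$ and all $\mu$, although in positive characteristic the strata can be generically nonreduced. We also compute the dimension of every boundary stratum. It follows that the strata are flat local complete intersections over $\ZZ$, with one explicit exception, and that every twisted $k$-differential lifts to characteristic zero.
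\end{abstract}

\maketitle

\section{Introduction}
Let $k\geq 1$, let $2g-2+n>0$ and let $\mu=(m_1,\ldots,m_n)\in\ZZ^n$ have sum $k(2g-2)$. The stratum $\cH_g^k(\mu)\subset\cM_{g,n}$ consists of the smooth pointed curves on which the line bundle
\[L=\omega_C^{\otimes k}\Big(-\sum_{i=1}^n m_ip_i\Big)\]
is trivial. Farkas and Pandharipande \cite{FP} extend it to a closed subset $\tH_g^k(\mu)\subset\oM_{g,n}$ by allowing twists at the nodes; the definition is recalled in Section \ref{Sect:twists}. Both spaces make sense over $\ZZ$. The following is known about their dimensions.
\begin{itemize}
\item Over $\mathbb C$, the dimensions of the components of $\tH_g^k(\mu)$ were found in \cite{FP} for $k=1$ and by Schmitt \cite[Theorem 1.1]{Sch} for $k>1$. Both proofs rest on the smoothness of $\cH_g^k(\mu)$, for which see also \cite{Po,BCGGM}.
\item In characteristic $p$ and for $k=1$, Grushevsky, Holmes and M\"oller \cite{GHM} show that the stratum and its multi-scale compactification are smooth if $p$ exceeds the sum of the positive $m_i$. They also find generically nonreduced components for $p=2$. Hippold \cite{Hi} computes the dimension of the sublocus of exact differentials.
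\end{itemize}
We show that the dimension formula needs no hypothesis on the characteristic. In particular, $p$ may be small and may divide $k$ or the $m_i$.

\begin{Theo}\label{Theo:main}
Let $K$ be an algebraically closed field of any characteristic and let $k\geq1$. If $\mu\notin k\ZZ_{\geq0}^n$, then $\tH_g^k(\mu)_K$ has pure dimension $2g-3+n$. If $\mu=k\mu'$ with $\mu'\in\ZZ^n_{\geq0}$, then the closure of $\cH^1_g(\mu')_K$ is a union of irreducible components of $\tH_g^k(\mu)_K$ of dimension $2g-2+n$, and each remaining component has dimension $2g-3+n$.
\end{Theo}

The main step is a statement about untwisted differentials on nodal curves. For a stable graph $\Gamma$ of genus $g$ with $n$ legs, let $\cM_\Gamma\subset\oM_\Gamma$ be the products of the moduli spaces of smooth, respectively stable, curves attached to its vertices. Let $\cH^k_\Gamma(\mu)\subset\cM_\Gamma$ be the closed substack where $L$ is trivial on the glued curve, and put
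\[\delta(\Gamma)=2g-3+n-|E(\Gamma)|.\]
We call a stable curve \emph{exceptional} if $\mu\in k\ZZ^n_{\geq0}$ and $\omega_C\cong\cO_C(\sum_i\frac{m_i}{k}p_i)$. Thus the exceptional locus of $\cH^k_\Gamma(\mu)$ is $\cH^1_\Gamma(\mu/k)$ if $\mu\in k\ZZ^n_{\geq0}$, and it is empty otherwise.

\begin{Pro}\label{Pro:main}
An irreducible component of $\cH^k_\Gamma(\mu)_K$ has dimension $\delta(\Gamma)+1$ if it lies in the exceptional locus, and dimension $\delta(\Gamma)$ otherwise.
\end{Pro}

This gives the dimension of every boundary stratum of $\tH_g^k(\mu)_K$, see \eqref{eqn:stratum}. It also has the following consequences.

\begin{Cor}\label{Cor:lift}
\begin{enumerate}
\item[(a)] The exceptional locus of $\cH^k_\Gamma(\mu)$ and its complement are flat local complete intersections over $\ZZ$.
\item[(b)] If $K$ has characteristic $p>0$, every $K$-point of $\tH_g^k(\mu)$ lifts, with the same dual graph and twist, to a finite extension of the Witt ring $W(K)$. In particular, a smooth curve with a nonzero meromorphic $k$-differential lifts to characteristic zero without changing the orders of the zeroes and poles.
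\end{enumerate}
\end{Cor}

Tangent spaces do not suffice to prove Proposition \ref{Pro:main}: for every $p$, every $k$ and every $g\geq2$ there is a stratum with a generically nonreduced component (Example \ref{Exa:nonred}). We argue globally instead. By induction, the boundary of a nonexceptional component $Z$ of excess dimension consists of whole components of strata of star graphs. Positivity on $\oM_{g,n}$ then forces the curves in $Z$ to be unions of rational curves with one marking each. On such a curve the obstruction to being exceptional is a holonomy class on the dual graph. We show that it vanishes by making nodes collide along a short cycle.

The dimension count in which star graphs appear comes from \cite[Proposition 7]{FP}. Bounding a dimension in characteristic $p$ by induction over the boundary is the method of Faber and van der Geer \cite{FvdG} for $p$-rank strata. Our positivity lemma is a variant of computations of Chen \cite{Ch1,Ch2}, and the language of levels is that of \cite{BCGGM}.

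The results above are proved in Section \ref{Sect:dim}. In Section \ref{Sect:scheme} we compute tangent spaces, treat $k=0$, determine exactly where $\cH_g^k(\mu)$ is flat over $\ZZ$, and relate $\tH_g^k(\mu)_K$ to Pixton's formula. We do not determine the number of components or their multiplicities. The appendix proves a technical lemma on limits of differentials over a normal base.

\section{Dimension estimates}\label{Sect:dim}

\subsection{Twists and the reduction to Proposition \ref{Pro:main}}\label{Sect:twists}
For a vertex $v$ of $\Gamma$, let $g_v$ be its genus, $n_v$ its number of legs and $e_v$ its number of half-edges. Legs do not count as half-edges. If $\cH^k_\Gamma(\mu)$ is nonempty, then $L$ has multidegree zero, that is,
\[\sum_{i\text{ at }v}(m_i+k)=k(2g_v-2+n_v+e_v)>0\quad\text{for all }v.\]
Hence $n_v\geq1$, and all terms of
\[\epsilon(\Gamma)=\sum_v(2g_v+n_v-1)\]
are nonnegative. We have
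\begin{equation}\label{eqn:delta}
\delta(\Gamma)+1=\sum_v\Big(2g_v-2+n_v+\frac{e_v}2\Big)=\epsilon(\Gamma)+h^1(\Gamma)-1.
\end{equation}

A \emph{twist} on a stable graph is an integer-valued function $I$ on the half-edges which satisfies $I(h)+I(h')=0$ on each edge $(h,h')$ and admits a \emph{level function}. The latter is a real function $\ell$ on the vertices such that $\ell(u)-\ell(u')$ has the sign of $I(h)$ whenever an edge $(h,h')$ runs from $u$ to $u'$. An edge is \emph{horizontal} if $I(h)=0$ and \emph{vertical} otherwise. The \emph{upper end} of a vertical edge is the half-edge with $I>0$, and the other one is its \emph{lower end}.

Cutting all vertical edges leaves connected stable graphs $B$, the \emph{blocks}. A cut half-edge $h$ becomes a leg of weight $I(h)-k$, so each block has a weight vector $\mu_B$. The set $\tH_g^k(\mu)$ is the union of the images in $\oM_{g,n}$ of the strata
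\[\cH_{\Gamma,I}=\prod_B\cH^k_B(\mu_B)\subset\cM_\Gamma.\]
Up to the sign of $I$, this is the definition in \cite{FP}. If $E^{\mathrm{hor}}$ denotes the set of horizontal edges, then \eqref{eqn:delta} gives
\begin{equation}\label{eqn:add}
\sum_B(\delta(B)+1)=2g-2+n-|E^{\mathrm{hor}}|.
\end{equation}
A block containing a lower end has a negative weight, so its exceptional locus is empty.

\begin{Lem}\label{Lem:equations}
Locally in $\cM_\Gamma$, over $\ZZ$, the stack $\cH^k_\Gamma(\mu)$ is cut out by $g$ equations and its exceptional locus by $g-1$ equations.
\end{Lem}
\begin{proof}
The first is the zero locus of a section of the multidegree zero Picard scheme, which is smooth of relative dimension $g$. For the second, put $\Delta=\sum\frac{m_i}kp_i$ and consider the evaluation map $\pi_*\omega\to\pi_*(\omega|_\Delta)$ between vector bundles of ranks $g$ and $2g-2$. At an exceptional point its kernel is spanned by a generator of $\omega(-\Delta)$. Nearby, the map is therefore the sum of an isomorphism and a map $\cO\to\cO^{g-1}$. The zero scheme of the latter is the locus where $\omega(-\Delta)$ is trivial.
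\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:lift} and Theorem \ref{Theo:main}, assuming Proposition \ref{Pro:main}]
The two loci in Corollary \ref{Cor:lift}(a) lie in a smooth $\ZZ$-stack, and in each fibre their codimension equals the number of equations in Lemma \ref{Lem:equations}. This proves (a). A $K$-point of a flat $\ZZ$-scheme of finite type lifts to a finite extension of $W(K)$. Applying this to each block gives (b).

The set $\tH_g^k(\mu)$ is stable under specialization, also in mixed characteristic. Indeed, given a point of $\cH_{\Gamma,I}$ over a discretely valued field, Lemma \ref{Lem:limit}(b) below provides a twist on the stable limit of each block. Together with $I$, these form a twist on the whole limit: add small positive multiples of their level functions to a level function of $I$.

Combined with (b), this shows that $\tH_g^k(\mu)$ is the closure of its characteristic zero part. That part is closed in the generic fibre, and its components have dimension at least $2g-3+n$ by \cite[Theorem 21]{FP}. Their closures are flat over $\ZZ$, so the same lower bound holds over $K$.

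By Proposition \ref{Pro:main} and \eqref{eqn:add}, a component $\prod_BZ_B$ of $(\cH_{\Gamma,I})_K$ has dimension
\begin{equation}\label{eqn:stratum}
2g-2+n-|E^{\mathrm{hor}}|-\#\{B: Z_B\text{ is not exceptional}\}.
\end{equation}
This is $2g-2+n$ if $\Gamma$ has no edges and the component is exceptional, and at most $2g-3+n$ in all other cases. By Lemma \ref{Lem:equations}, every component of $\cH^1_g(\mu')_K$ has dimension at least $2g-2+n$. The theorem follows.
\end{proof}

\subsection{Families of differentials}
By a \emph{family} we mean a morphism $S\to\oM_\Gamma$ from a normal integral noetherian scheme which sends the generic point to $\cH^k_\Gamma(\mu)$. Fix a generator $s$ of $L$ on the generic fibre. For a geometric point $x$ of $S$, let $R_x$ be the strictly henselian local ring, $C_x$ the fibre and $\Gamma_x$ its dual graph. The edges contracted by $\Gamma_x\to\Gamma$ are \emph{new} and the others are \emph{old}. The following lemma is proved in the appendix.

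\begin{Lem}\label{Lem:limit}
There are a twist $I_x$ on $\Gamma_x$ and elements $f_u\in\Frac(R_x)^\times$, indexed by the vertices of $\Gamma_x$, with the following properties.
\begin{enumerate}
\item[(a)] The section $s/f_u$ generates $L$ at the smooth points of $C_x$ lying on the component $u$. Its restriction to this component is a $k$-differential of order $I_x(h)-k$ at each half-edge $h$ of $u$. This determines $I_x$, and it determines $f_u$ up to a unit.
\item[(b)] Old edges are horizontal and $C_x\in\cH_{\Gamma_x,I_x}$. For every discrete valuation ring of $\Frac(R_x)$ dominating $R_x$, the function $u\mapsto-\val(f_u)$ is a level function.
\item[(c)] If $y$ is a geometric point of $\Spec R_x$, the contraction $\Gamma_x\to\Gamma_y$ preserves the twists of the surviving edges, and $f_u$ satisfies (a) at $y$ for the image of $u$.
\item[(d)] Let $u,u'$ map to the same block $B$ of $\Gamma_y$. Then $f_u/f_{u'}$ is a unit at $y$. Suppose that $R_x\to\Lambda$ is a local homomorphism to a strictly henselian discrete valuation ring, that the generic point maps to $y$, and that the induced curve comes from a $\Lambda$-point of $\oM_{\Gamma_y}$. Then the twist at the closed point of the family $\Spec\Lambda\to\oM_B$ is the restriction of $I_x$, and $f_u/f_{u'}$ pulls back to the corresponding ratio for this family.
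\end{enumerate}
\end{Lem}

If $R_x$ is a discrete valuation ring, we say that $u$ \emph{lies above} $u'$ when $\val(f_u)<\val(f_{u'})$. For the rest of Section \ref{Sect:dim} we work over $K$. A \emph{degeneration in $Z$} is a family over $K[[t]]$ whose generic point maps to $Z$.

For a leg $j$ put $a_j=m_j+k$, and for a half-edge $j$ of $\Gamma$ put $a_j=0$. In both cases $\psi_j$ denotes the cotangent line class on $\oM_\Gamma$.

\begin{Lem}\label{Lem:pos}
Let $Y\to\oM_\Gamma$ be a nonconstant family over a smooth projective curve, and let $j$ be a leg or half-edge with $a_j\leq0$ or $\deg_Y\psi_j=0$. Then, at some closed point of $Y$, the vertex carrying $j$ lies above another vertex.
\end{Lem}
\begin{proof}
Write $\omega_{\log}$ for the dualizing sheaf twisted by all sections. By \cite[Theorem 0.4]{Ke}, in every characteristic, $\omega_{\log}$ is nef on the universal stable pointed curve and big on every subvariety not contained in the boundary. In particular the $\psi$-classes are nef, so $a_j\deg\psi_j\leq0$. Moreover, if $\mathcal C_v\to Y$ are the pointed curves attached to the vertices of $\Gamma$, then $\kappa=\sum_v(\omega_{\log}^2)_{\mathcal C_v}>0$.

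As a rational section of $\omega_{\log}^{\otimes k}$ on $\coprod\mathcal C_v$, the differential $s$ has divisor
\[\sum_ia_ip_i+\sum_{y,u}c_{y,u}C_{y,u},\qquad c_{y,u}=\val_y(f_u),\]
where $C_{y,u}$ runs through the components of the fibres. Let $u(j)$ be the vertex carrying $j$. Intersecting with the section $j$, on which $\omega_{\log}$ is trivial, gives $\sum_yc_{y,u(j)}=a_j\deg\psi_j$. If the lemma fails, then $c_{y,u}\leq c_{y,u(j)}$ for all $y,u$. Intersecting with $\omega_{\log}$ then gives the contradiction
\[k\kappa=\sum_{y,u}c_{y,u}\deg(\omega_{\log}|_{C_{y,u}})\leq(2g-2+n)\,a_j\deg\psi_j\leq0.\qedhere\]
\end{proof}

\begin{Lem}\label{Lem:rigid}
If a family over a normal variety has an exceptional closed fibre whose components are all rational, then its generic fibre is exceptional.
\end{Lem}
\begin{proof}
Let $(R,\mathfrak m)$ be the complete local ring at the given point. It is a domain. Let $G$ be the multidegree zero Picard scheme over $R$. The bundle $\omega(-\sum\frac{m_i}kp_i)$ defines a point $\tau\in G(R)$ which is trivial modulo $\mathfrak m$, and $\tau^k=1$ because $G$ is separated. The special fibre of $G$ is $\mathbb G_m^g$. By the infinitesimal rigidity of tori there are compatible isomorphisms $G\otimes R/\mathfrak m^i\cong\mathbb G_m^g$, so $\tau$ is given by a $g$-tuple of roots of unity in $1+\mathfrak m$. Every root of unity in the domain $R$ lies in $K$. Hence $\tau=1$.
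\end{proof}

\subsection{The boundary of a large component}
We call a component $Z$ of $\cH^k_\Gamma(\mu)$ \emph{large} if $\dim Z>\delta(\Gamma)$. By Lemma \ref{Lem:equations}, exceptional components are large, and components which are not large have dimension $\delta(\Gamma)$. So Proposition \ref{Pro:main} follows from part (a) of the next statement.

\begin{Pro}\label{Pro:ind}
Let $Z$ be a large component of $\cH^k_\Gamma(\mu)$.
\begin{enumerate}
\item[(a)] $Z$ is exceptional and $\dim Z=\delta(\Gamma)+1$.
\item[(b)] The closure $\overline Z\subset\oM_\Gamma$ contains an exceptional curve whose components are all rational.
\item[(c)] If $\epsilon(\Gamma)>0$, some degeneration in $Z$ has a new horizontal edge.
\end{enumerate}
\end{Pro}

The proof occupies the rest of Section \ref{Sect:dim}. We use induction on $\dim\cM_\Gamma$, for all $g$ and $\mu$ at once.

Suppose first that $\dim Z=0$, so that $\delta(\Gamma)+1\leq0$. By stability and $n_v\geq1$, each term of the sum in \eqref{eqn:delta} is nonnegative, and it is zero only for $(g_v,n_v,e_v)=(0,1,2)$. So the curve is a cycle of rational curves and $\mu=0$. It is exceptional, $\epsilon(\Gamma)=0$ and $\delta(\Gamma)=-1$. This settles the case $\dim Z=0$, which includes the start of the induction.

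From now on let $\dim Z\geq1$. Choose a normal projective variety $X$ with a finite surjective morphism to $\overline Z$, and let $X^\circ$ be the preimage of $Z$. The complement of $X^\circ$ is the support of a Cartier divisor. We call its components \emph{boundary divisors}, and write $\Gamma_D$ for the twisted graph at the generic point of a boundary divisor $D$. Some finite cover $\widetilde D$ of $D$ has a finite morphism to $\oM_{\Gamma_D}=\prod_B\oM_B$. The induction hypothesis applies to all blocks $B$ of $\Gamma_D$.

\begin{Lem}\label{Lem:boundary}
We have $X\neq X^\circ$ and $\dim Z=\delta(\Gamma)+1$. For each boundary divisor $D$, the image of $\widetilde D$ is $\prod_B\overline Z_B$ for certain components $Z_B$ of $\cH^k_B(\mu_B)$, and one of the following holds.
\begin{enumerate}
\item[(H)] There is exactly one new edge, it is horizontal, and the unique $Z_B$ is large.
\item[(S)] All new edges are vertical. Their lower ends lie in a single block $B_0$, the \emph{centre}. For every other block $T$, called \emph{outlying}, $Z_T$ is large.
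\end{enumerate}
\end{Lem}
\begin{proof}
If $\Gamma$ has an edge, apply Lemma \ref{Lem:pos} to one of its half-edges and to a curve in $X$ meeting $X^\circ$. Some fibre has a vertical edge, so $X\neq X^\circ$. If $\Gamma$ has no edge, then $\dim Z\geq2g-2+n$. For $g\leq1$ the space $\cM_{g,n}$ contains no complete curve. For $g\geq2$ a complete subvariety of $\cM_g$ has dimension at most $g-2$ \cite{Di}. This holds in every characteristic, since $\kappa_1$ is ample and the relation $\kappa_1^{g-1}=0$ of \cite{Lo} in the rational Chow ring of $\cM_g$ specializes. So complete subvarieties of $\cM_{g,n}$ have dimension at most $g-2+n$, and again $X\neq X^\circ$.

By Lemma \ref{Lem:limit}(b), the image of $\widetilde D$ lies in some product $\prod\overline Z_B$. Let $e$ be the number of new horizontal edges and $\nu$ the number of $Z_B$ which are not large. By induction and \eqref{eqn:add},
\[\delta(\Gamma)\leq\dim Z-1\leq\sum_B\dim Z_B=\delta(\Gamma)+1-e-\nu.\]
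If $B$ contains a lower end, then $Z_B$ is not exceptional and hence not large. As there is a new edge, $e+\nu\geq1$. So both inequalities are equalities and $e+\nu=1$. The case $e=1$ is (H) and the case $\nu=1$ is (S).
\end{proof}

Suppose that some $D$ has type (H). A degeneration in $Z$ through a general point of $D$ proves (c). Part (b) follows from the same statement for the large component $Z_B$, and (a) follows from Lemma \ref{Lem:rigid}.

We may therefore assume that \emph{all boundary divisors have type} (S). We will show that $\epsilon(\Gamma)=0$ and that $Z$ is exceptional. This gives (a), (b) and (c).

\subsection{Reduction to rational components}
\begin{Lem}\label{Lem:transfer}
\begin{enumerate}
\item[(a)] At every point $x$ of $X$, all new edges are vertical.
\item[(b)] If $f_u/f_{u'}\notin R_x$, there are a boundary divisor $D$ and a contraction of twisted graphs $\Gamma_x\to\Gamma_D$ which sends $u$ to an outlying block.
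\item[(c)] Let $B$ be a block of some $\Gamma_D$, and let $B^*$ be the twisted graph at the closed point of a degeneration in $Z_B$. There is a point $x\in D$ such that $\Gamma_x$ arises from $\Gamma_D$ by replacing $B$ with $B^*$. If $u$ lies above $u'$ in the degeneration, then $f_u/f_{u'}\notin R_x$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The smoothing parameter of a new edge is a nonzero nonunit of $R_x$, so it vanishes at a prime of height one. This prime lies over the generic point of a boundary divisor, where the edge is vertical. Now use Lemma \ref{Lem:limit}(c).

(b) Since $R_x$ is normal, $f_u/f_{u'}$ has a pole at a prime of height one. There the image of $u$ lies above that of $u'$. So the prime belongs to a boundary divisor, and $u$ does not map to the centre, which is the lowest block.

(c) Choose $K$-points of the other factors $Z_{B'}$. After a finite base change, the resulting $K[[t]]$-point of $\prod\overline Z_{B'}$ lifts to $\widetilde D$. Let $x$ be the image of the closed point and apply Lemma \ref{Lem:limit}(c) and (d).
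\end{proof}

\begin{Lem}\label{Lem:eps}
We have $\epsilon(\Gamma)=0$. Moreover, there is a boundary divisor whose number $N$ of vertical edges satisfies $N+h^1(B_0)\leq2$.
\end{Lem}
\begin{proof}
Every outlying block $T$ has $\epsilon(T)=0$. Otherwise Proposition \ref{Pro:ind}(c) for $Z_T$ and Lemma \ref{Lem:transfer}(c) would produce a new horizontal edge, contrary to Lemma \ref{Lem:transfer}(a). So each outlying vertex is rational and has exactly one leg in its block, which is either a marking or an upper end.

The graph $\Gamma$ arises from $\Gamma_D$ by contracting the vertical edges. Hence the preimage of a vertex $v$ of $\Gamma$ is of one of two kinds:
\begin{itemize}
\item a single outlying vertex, in which case $g_v=0$ and $n_v=1$;
\item a central vertex of genus $g_v$ carrying all markings of $v$, with some outlying rational vertices attached to it.
\end{itemize}
In particular $\epsilon(B_0)=\epsilon(\Gamma)+N$.

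Choose $D$ and an outlying block $T$ for which $\deg\omega_{\log}$ on the subcurve $T$ is maximal. We claim that $\dim Z_{B_0}=0$. Let $q$ be the lower end of a vertical edge coming from $T$. It is a leg of $B_0$ with $a_q=I(q)<0$. If $\dim Z_{B_0}>0$, Lemma \ref{Lem:pos} gives a degeneration in $Z_{B_0}$ in which the vertex $u$ carrying $q$ lies above another vertex. By Lemma \ref{Lem:transfer}(c) and (b), we obtain a point $x$ at which $T$ has not degenerated, and a contraction $\Gamma_x\to\Gamma_{D_1}$ sending $u$ to an outlying block $T_1$. As $T_1$ contains no lower end, the edge at $q$ is contracted. Since the edges of $T$ are horizontal, all of $T$ maps to $T_1$, and so does $u$. This contradicts maximality.

By the claim and \eqref{eqn:delta},
\[0\geq\delta(B_0)=\epsilon(\Gamma)+N+h^1(B_0)-2.\]
Since $N\geq1$, it remains to exclude $\epsilon(\Gamma)=1$. In that case some vertex $v$ has genus $0$ and exactly two markings, say $p_1,p_2$. For every boundary divisor they lie on the same central vertex. Choose a coordinate on the generic curve of $v$ with $p_1=0$ and $p_2=\infty$, and let $z_h$ be the position of the half-edge $h$. The cross-ratios $z_h/z_{h'}$ can have a zero or pole only where a node separates $p_1$ from $p_2$ in the genus $0$ curve of $v$. So they are constant on $X$. Thus $X\to\oM_{0,2+e_v}$ is constant and $\psi_1$ vanishes on $X$.

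Apply Lemma \ref{Lem:pos} to a curve in $X$ meeting $X^\circ$. By Lemma \ref{Lem:limit}(d), we get a point $x$ with $f_u/f_{u'}\notin R_x$, where $u$ carries $p_1$. Then Lemma \ref{Lem:transfer}(b) puts $p_1$ on an outlying block, a contradiction.
\end{proof}

\subsection{Holonomy}
We now know that each vertex $v$ of $\Gamma$ is rational and carries one marking $p_v$, of weight $k(e_v-2)\geq0$. Also $g=h^1(\Gamma)$ and $\dim Z=g-1\geq1$.

For a curve in $Z$, choose on the normalization of each component a coordinate $z$ with $p_v=\infty$. Let $z_h$ be the positions of the half-edges and put $P_v=\prod_{h\text{ at }v}(z-z_h)$. Then
\[s|_v=b_v\Big(\frac{dz}{P_v}\Big)^k\]
with $b_v\neq0$. Choose a $k$-th root $\eta_v$ of $s|_v$, and let $r_h\neq0$ be its residue at $z_h$. For each oriented edge $(h,h')$, the number $-r_{h'}/r_h$ is a $k$-th root of unity. Multiplying these numbers along closed walks defines a homomorphism
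\[\hol:H_1(\Gamma,\ZZ)\to K^\times,\]
which is independent of the choices and constant on $Z$. It is trivial if and only if the $\eta_v$ can be rescaled to have opposite residues at every edge, that is, if and only if the curve is exceptional.

By a \emph{cycle} $\gamma$ we mean a sequence of vertices $v_1,\ldots,v_l$, not necessarily distinct, with half-edges $h_j\neq h_j'$ at $v_j$ such that $(h'_j,h_{j+1})$ is an edge for all $j\in\ZZ/l$. Its \emph{size} is the number of $j$ with $e_{v_j}\geq3$. As $r_h$ is proportional to $1/P_v'(z_h)$, we have
\begin{equation}\label{eqn:hol}
\hol(\gamma)=\prod_{j=1}^l\ \prod_{\substack{h\text{ at }v_j\\h\neq h_j,h_j'}}\frac{z_{h_j'}-z_h}{z_{h_j}-z_h}.
\end{equation}

We record three facts. In the last two, $x$ is a point of any family whose generic point maps to $Z$.
\begin{enumerate}
\item[(F1)] Suppose $\hol$ is trivial on a connected subgraph $\Gamma_1$, and rescale the $\eta_v$ to have opposite residues at the edges of $\Gamma_1$. By the residue theorem, the residues at the remaining half-edges at vertices of $\Gamma_1$ have sum zero. In particular, there cannot be exactly one such half-edge.
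\item[(F2)] The preimage of $v$ in $\Gamma_x$ is a tree of new edges, with a \emph{root} $u_v$ carrying $p_v$. Each new edge is vertical, with its upper end away from the root. Indeed, if the subtree beyond the edge carries $i\geq2$ old half-edges, a degree count gives the twist $k(i-1)$.
\item[(F3)] If the subcurve of a block $T$ of $\Gamma_x$ is exceptional, then $\hol$ is trivial on the image of $H_1(T,\ZZ)$.
\end{enumerate}
To see (F3), note that $T$ has no lower ends, so by (F2) each of its vertices has one leg. Take a cycle in $T$ and evaluate the cross-ratios in \eqref{eqn:hol} at $x$. If $h$ does not lie on the vertex of $T$ carrying $h_j$ and $h'_j$, the value is $1$. Otherwise it is the same cross-ratio on that vertex, with its leg placed at $\infty$. So the product is the holonomy of the exceptional subcurve, which is $1$.

The next two lemmas together show that $\hol$ is trivial, which completes the proof of Proposition \ref{Pro:ind}.

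\begin{Lem}\label{Lem:short}
If $\hol$ is nontrivial, it is nontrivial on a cycle of size at most $g-1$.
\end{Lem}
\begin{proof}
Take $D$ as in Lemma \ref{Lem:eps}, with $r\geq1$ outlying blocks. Collapse each of them to a point to obtain a graph $\Gamma^*$. By (F3), $\hol$ factors through the quotient $H_1(\Gamma^*)$ of $H_1(\Gamma_D)=H_1(\Gamma)$. Its rank is $h^1(B_0)+N-r\leq2-r$. Hence there is a single outlying block $T$, and $h^1(\Gamma^*)=1$ and $h^1(T)=g-1$.

Suppose that $B_0$ contains an edge $e$. It is an edge of $\Gamma$. If $e$ is separating, one component of $\Gamma^*-e$ is a tree. Then $\hol$ is trivial on one component of $\Gamma-e$, which contradicts (F1). If $e$ is nonseparating, $\Gamma^*-e$ is a tree and $\hol$ is trivial on $\Gamma-e$. By (F1) the rescaled residues at $e$ are opposite too, so $\hol$ is trivial, again a contradiction.

Thus $B_0$ is a single vertex without edges, and $N=2$. The two upper ends lie on distinct vertices $w_1,w_2$ of $T$, and $\Gamma$ arises from $T$ by identifying these two vertices. Every path from $w_1$ to $w_2$ in $T$ becomes a cycle which generates $H_1(\Gamma^*)$, and so has nontrivial holonomy.

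By (F1) for an exceptional curve in $Z_T$, the graph $T$ has no separating edge. By Menger's theorem it contains two edge-disjoint simple paths from $w_1$ to $w_2$. All vertices of $T$ have $e_w\geq2$, a common interior vertex of the two paths has $e_w\geq4$, and
\[\sum_{w\in T}(e_w-2)=2h^1(T)-2=2g-4.\]
So one of the paths has at most $g-2$ interior vertices with $e_w\geq3$. The corresponding cycle has size at most $g-1$.
\end{proof}

\begin{Lem}\label{Lem:collide}
Every cycle of size at most $g-1$ has trivial holonomy.
\end{Lem}
\begin{proof}
\emph{Step 1: a map to projective space.} For distinct half-edges $h,h'$ at a vertex $v$ put
\[Q_{hh'}=\frac{(z_h-z_{h'})^{k(e_v-1)}}{b_v}.\]
This does not depend on the coordinate $z$, and rescaling $s$ multiplies all $Q_{hh'}$ by the same factor. We obtain a morphism $\Phi=[Q_{hh'}]:X^\circ\to\mathbb P^M$ with nowhere vanishing coordinates. It has finite fibres, because it determines the ratios $(z_h-z_{h'})/(z_{h''}-z_{h'})$ up to roots of unity. Let $X'$ be the normalization of the closure of its graph in $X\times\mathbb P^M$. This is again a family, and $\Phi$ extends to it. The zero divisor of each coordinate $Q_{hh'}$ consists of boundary divisors of $X'$, that is, components of $X'\setminus X^\circ$.

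Let $x$ be a boundary point of $X'$. For each $v$, choose two half-edges lying in different directions from the root $u_v$, and normalize $z$ to be $0$ and $1$ at them. Then all $z_h$ lie in $R_x$, the function $z$ restricts to a coordinate on $u_v$, and we may take $f_{u_v}=b_v$. The $Q_{hh'}$ generate the same fractional ideal as the $1/b_v$, and this ideal is principal because $\Phi$ is a morphism. Rescale $s$ so that it equals $R_x$.

Call a vertex of $\Gamma_x$ \emph{low} if it is a root $u_v$ with $b_v\in R_x^\times$, and \emph{high} otherwise. There is at least one low vertex. For a level function as in Lemma \ref{Lem:limit}(b), low vertices have level $0$, and by (F2) high vertices have positive level. So every block is entirely low or entirely high. Moreover, $Q_{hh'}(x)\neq0$ if and only if the paths from $h$ and $h'$ to the root first meet at a low vertex.

\emph{Step 2: boundary divisors of $X'$.} Let $D$ be one, and let $\widetilde D\to\prod_B\oM_B$ be as before. A low block of $\Gamma_D$ contains an end of a vertical edge, necessarily a lower one. So its stratum has dimension $\delta(B)$ by induction. The nonzero coordinates of $\Phi$ on $D$ are functions of the low subcurves with their $k$-differentials, and a common rescaling of these differentials does not change $\Phi$. Hence
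\[\dim\Phi(D)\leq\sum_{B\text{ low}}(\delta(B)+1)-1.\]
For a high block $T$ let $W_T$ be the image of $\widetilde D$ in $\oM_T$. By induction $\dim W_T\leq\delta(T)+1$. As in Step 1, $\Phi$ determines the low subcurves up to finitely many choices. Therefore
\begin{equation}\label{eqn:product}
\widetilde D\to\Phi(D)\times\prod_{T\text{ high}}W_T
\end{equation}
is generically finite. Its source has dimension $g-2$, and by \eqref{eqn:add} its target has dimension at most $g-2$. So \eqref{eqn:product} is surjective and $\dim W_T=\delta(T)+1$ for all high $T$.

By induction the high blocks are thus exceptional. They contain no lower ends, so no vertex of a tree in (F2) lies beyond a high vertex. It follows that
\begin{equation}\label{eqn:crit}
Q_{hh'}|_D=0\iff h,h'\text{ lie on a common high vertex of }\Gamma_D.
\end{equation}

\emph{Step 3: collisions.} Let $\gamma$ be a cycle of size at most $g-1$. Since $\Gamma$ is connected and $g\geq2$, we can number its vertices so that $e_{v_1}\geq3$. Put $Q_j=Q_{h_jh_j'}$, and let $\sigma_j$ be the number of $i\leq j$ with $e_{v_i}\geq3$. We construct boundary divisors $D_1,\ldots,D_l$ of $X'$ such that
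\[Q_1=\cdots=Q_j=0\text{ on }D_j\quad\text{and}\quad\dim\Phi(D_j)\geq g-1-\sigma_j.\]
The projective variety $\Phi(X')$ has dimension $g-1\geq1$. Its section by the hyperplane $Q_1=0$ is nonempty of dimension $g-2$, which gives $D_1$.

Suppose $D_j$ is given, with $j<l$. The half-edge $h_{j+1}$ is joined to $h'_j$ by a horizontal edge, so it lies on a high vertex of $\Gamma_{D_j}$. If $e_{v_{j+1}}=2$, the component $v_{j+1}$ cannot degenerate, and $Q_{j+1}$ vanishes on $D_j$ by \eqref{eqn:crit}. Whenever $Q_{j+1}$ vanishes on $D_j$, we take $D_{j+1}=D_j$.

In the remaining case $\sigma_j+1=\sigma_{j+1}\leq g-1$, so $\dim\Phi(D_j)\geq1$. Let $W$ be a component of $\Phi(D_j)\cap\{Q_{j+1}=0\}$. By the surjectivity of \eqref{eqn:product}, there is a point $x\in D_j$ over the generic point of $W$ at which the high blocks of $\Gamma_{D_j}$ do not degenerate. For each $i\leq j$, the half-edges $h_i,h'_i$ thus lie on a common vertex of $\Gamma_x$.

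Let $D_{j+1}$ be a component through $x$ of the zero divisor of $Q_{j+1}$ on $X'$. Its image contains $W$, which gives the dimension bound. Since $\Gamma_{D_{j+1}}$ is a contraction of $\Gamma_x$, each pair $h_i,h'_i$ with $i\leq j$ still lies on a common vertex. Horizontal edges of $\gamma$ connect these vertices to the vertex carrying $h_{j+1}$, which is high by \eqref{eqn:crit}. So they are all high, and $Q_1,\ldots,Q_j$ vanish on $D_{j+1}$.

Finally, \eqref{eqn:crit} shows that $\gamma$ lifts to a cycle in a high block of $\Gamma_{D_l}$. This block is exceptional, so $\hol(\gamma)=1$ by (F3).
\end{proof}

\section{Scheme structure and Pixton's formula}\label{Sect:scheme}

\subsection{Tangent spaces}
The deformation argument of \cite{Po,Sch}, followed by Serre duality as in the proof of Mondello described in \cite{Sch}, gives the tangent spaces in all characteristics. For $k=1$ see also \cite[Proposition 4.1]{GHM}. In this subsection we allow $k=0$.

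\begin{Pro}\label{Pro:tangent}
Let $s$ be a $k$-differential with divisor $\sum m_ip_i$ on a smooth curve $C$ over $K$. Let $U\subset H^0(C,\omega_C)$ consist of $0$ and of the nonzero forms $\eta$ with $d(s/\eta^k)=0$. Then $U$ is a linear subspace, and the tangent space of $\cH_g^k(\mu)_K$ at this curve has dimension $2g-3+n+\dim U$.
\end{Pro}
\begin{proof}
Write a first order deformation as a cocycle $(v_{\alpha\beta})$ in $T_C(-\sum p_i)$. On each chart, $s$ extends to a generator of $L$. The transition functions are $1\pm\varepsilon\,\mathrm{Lie}_{v_{\alpha\beta}}(s)/s$. So the tangent space is the kernel of the map
\[H^1\Big(C,T_C\big(-\textstyle\sum p_i\big)\Big)\to H^1(C,\cO_C)\]
induced by $v\mapsto\mathrm{Lie}_v(s)/s$. For $\eta\neq0$, a computation in a local coordinate gives
\[\eta\,\frac{\mathrm{Lie}_v(s)}s=\langle v,\eta\rangle\,d\log\frac s{\eta^k}+k\,d\langle v,\eta\rangle.\]
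Exact forms have no residues. Hence the Serre dual map is $\eta\mapsto\eta\cdot d\log(s/\eta^k)$, whose kernel is $U$.
\end{proof}

Let $K$ have characteristic $p$. If $p\nmid k$, let $\bar m_i\in\{0,\ldots,p-1\}$ represent $m_i/k$ modulo $p$. A form in $U$ vanishes to order at least $\bar m_i$ at $p_i$. So $\cH_g^k(\mu)_K$ is smooth whenever $\sum\bar m_i>2g-2$.

If $k=0$ and $\mu\neq0$, then $\cH_g^0(\mu)_K$ has pure dimension $2g-3+n$. Indeed, at the geometric generic point of a component write $s=s_1^q$, where $q$ is a power of $p$ and $ds_1\neq0$. The component lies in $\cH^0_g(\mu/q)_K$, and $U=0$ for $s_1$. This gives the upper bound, and the lower bound follows as in Lemma \ref{Lem:equations}.

\subsection{Examples}
\begin{Exa}\label{Exa:nonred}
Let $K$ have characteristic $p$, let $g\geq2$ and $k\geq1$, and choose $j\in\ZZ$ such that
\[\mu=\big(2jp,\ k(2g-2)-2jp\big)\notin k\ZZ^2_{\geq0}.\]
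Any negative $j$ will do. A hyperelliptic curve with two ramification points $p_1,p_2$ has a function $\phi$ with divisor $2p_1-2p_2$ and a form $\eta$ with divisor $(2g-2)p_2$. The differential $s=\phi^{jp}\eta^k$ has type $\mu$. These curves form a locus of dimension $2g-1$, which by Theorem \ref{Theo:main} contains a component of $\cH_g^k(\mu)_K$. At each of its points we have $\eta\in U$. So this component is generically nonreduced.
\end{Exa}

\begin{Exa}
Let $g\geq2$ and $k\geq1$. Then $\cH_g^k(\mu)$ fails to be flat over $\ZZ$ exactly at the exceptional points whose residue characteristic is a prime dividing $k$. Elsewhere it is a flat local complete intersection by Corollary \ref{Cor:lift}(a), because over $\ZZ[1/k]$ the $k$-torsion of the Jacobian is \'etale, so that the exceptional locus is open.

Now let $p\mid k$. Let $(O,\mathfrak m)$ be an \'etale local ring of $\cM_{g,n}$ at a generic point of the exceptional locus in characteristic $p$. Let $J\subset J_1$ be the ideals of $\cH^k_g(\mu)$ and of $\cH^1_g(\mu/k)$. The closure of the nonexceptional locus in characteristic zero has fibres of dimension $2g-3+n$, so it misses this point. Thus $J[1/p]=J_1[1/p]$, and flatness would force $J=J_1$. But multiplication by $k$ on the Jacobian has differential $k$, so $J\subset kJ_1+J_1^2\subset\mathfrak mJ_1$. Nakayama's lemma would give $J_1=0$, although $J_1$ has height $g-1>0$. Since the nonflat locus is closed, the claim follows.
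\end{Exa}

\subsection{Pixton's formula}
Let $k\geq1$, $\mu\notin k\ZZ^n_{\geq0}$ and $\tilde\mu=(m_1+k,\ldots,m_n+k)$. Over $\mathbb C$, Pixton's tautological class $2^{-g}P_g^{g,k}(\tilde\mu)$ is a sum of the classes of all components of $\tH_g^k(\mu)$, with positive integer weights depending only on their generic graphs and twists. This is Conjecture A of \cite{FP,Sch}, proved in \cite{HS,BHPSS}.

\begin{Cor}
Over every algebraically closed field $K$ there are positive integers $w_Z$, indexed by the irreducible components $Z$ of $\tH_g^k(\mu)_K$, such that
\[\sum_Zw_Z[Z]=2^{-g}P_g^{g,k}(\tilde\mu)\quad\text{in }\mathrm{CH}^g(\oM_{g,n,K})_{\mathbb Q}.\]
\end{Cor}
\begin{proof}
The weighted cycle over $\mathbb C$ is defined over $\mathbb Q$. The identity descends to $\mathbb Q$, because field extensions are injective on rational Chow groups. Specialization to characteristic $p$ preserves tautological classes. It sends the weighted cycle to an effective integral cycle whose support is the special fibre of the closure of $\tH_g^k(\mu)_{\mathbb Q}$. We showed in Section \ref{Sect:twists} that this fibre is all of $\tH_g^k(\mu)_{\mathbb F_p}$.
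\end{proof}

\appendix
\section{Limits of $k$-differentials over a normal base}
Over a discrete valuation ring, Lemma \ref{Lem:limit} is the usual construction of a limit twisted differential, see \cite[Section 1]{FP} and \cite{BCGGM}. Related constructions over higher-dimensional bases appear in \cite{Ho}. We give a direct proof, valid in any characteristic, including mixed characteristic.

\begin{proof}[Proof of Lemma \ref{Lem:limit}]
Replace $S$ by the spectrum of the normal local domain $R=R_x$, and let $\mathcal C\to S$ be the curve.

(a) Choose a section $\sigma$ through a smooth point of $C_x$ on the component $u$. Trivialize $\sigma^*L$ and put $f_u=\sigma^*s$. In each fibre of the smooth locus of $\mathcal C\to S$, take the connected component meeting $\sigma$. The union $\mathcal U$ of these components is open \cite[15.6.5]{EGA}. It is smooth over $S$ with geometrically irreducible fibres, so it is normal and integral. The divisor of $s/f_u$ on $\mathcal U$ misses the generic fibre, so it is the pullback of a Weil divisor on $S$. Restriction to $\sigma$ shows that this divisor is zero. Hence $s/f_u$ generates $L$ on $\mathcal U$. We define $I_x$ by the orders in (a). Uniqueness is clear.

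(b) If $R$ is a field there is nothing to prove. Otherwise some discrete valuation ring of $\Frac(R)$ dominates $R$. Let $\Lambda$ be the completion of any such ring, with uniformizer $\pi$. Base change to $\Lambda$ preserves property (a).

Consider an edge $(h,h')$ from $u$ to $u'$. The complete local ring at the node is $A=\Lambda[[\xi,\xi']]/(\xi\xi'-t)$, where $\xi$ is a coordinate on the branch $h$. Write $s=\phi\,\theta^k$, where $\theta$ is the generator of $\omega$ given by $d\xi/\xi$ and $-d\xi'/\xi'$, and $\phi\in A[1/\pi]^\times$. We claim that
\[\phi\in c\,\xi^IA^\times\]
for some $c\in\Frac(\Lambda)^\times$ and $I\in\ZZ$, with $I=0$ if the edge is old.

If the edge is new, then $t\neq0$ and $A$ is normal. The divisor of $\phi$ is supported on the branches $F,F'$ of the special fibre. We have $\diviso\pi=F+F'$ and $\diviso\xi=\val(t)F'$, and $F'$ has order $\val(t)$ in the class group of $A$. This gives the claim. If the edge is old, then $t=0$. On each branch $\phi$ is a constant times a unit, and the two restrictions agree along the node. This gives the claim as well.

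It follows that $I_x(h)=I=-I_x(h')$. If $I=0$, then $\val(f_u)=\val(f_{u'})$ and $s/f_u$ generates $L$ at the node. If $I\neq0$, then $\val(f_{u'})-\val(f_u)=I\val(t)$. So $-\val(f_u)$ is a level function. Moreover, on the subcurve of the block $B$ containing $u$, the restriction of $s/f_u$ trivializes the line bundle defining $\cH^k_B(\mu_B)$. This proves (b).

(c) The statement about $f_u$ holds because $s/f_u$ generates $L$ on all of $\mathcal U$. Let $h$ be a half-edge at $u$ whose edge survives at $y$, and let $\mathfrak p\subset R$ be the prime of $y$. Over $R/\mathfrak p$, separate the two branches of this node. Then $h$ defines a section of the smooth locus of the resulting curve, and a punctured neighbourhood of this section lies in $\mathcal U$. Let $O$ be the local ring at the closed point of the section and $\xi$ its equation. Since $O/\xi=R/\mathfrak p$ is a domain, every unit of $O[1/\xi]$ is a power of $\xi$ times a unit of $O$. So $s/f_u$ has the same order at $h$ in the fibres over $x$ and $y$.

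(d) By (c), the vertices $u,u'$ map to a common block at every height one prime of $R_y$. By (b), $f_u/f_{u'}$ has valuation zero at all these primes, so it is a unit of $R_y$. As in the proof of (b), $s/f_u$ restricts to a generator $s_B$ of the line bundle of the block $B$ at $y$. Let $f'_{u'}\in\Frac(\Lambda)^\times$ be the pullback of $f_{u'}/f_u$, where $\Lambda$ is now the ring in (d). Then $s_B/f'_{u'}$ is the pullback of $s/f_{u'}$. So the elements $f'_{u'}$ satisfy (a) for the family $\Spec\Lambda\to\oM_B$, with the same orders on the special fibre.
\end{proof}

\end{document}
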